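\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\DeclareMathOperator{\Elas}{Elas}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\MR}{MR}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\dd}{\,\mathrm{d}}

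\title{Multiproduct Monopoly, One Price at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The marginal revenue conditions of \citet{CG} are necessary for a multiproduct selling mechanism to be optimal. We strengthen them to a condition that is necessary and sufficient, and that determines the optimal mechanism, for any number of products. Values are additive and independent, and each density $g_i$ is bounded and has a concave, nonincreasing elasticity $xg_i'(x)/g_i(x)$. The optimal mechanism is then unique, and it is found by maximizing marginal revenue separately at each price of the grand bundle, without ironing. No other density on a bounded interval can be added to this class. We use the result to describe the optimal menu for exponential values with arbitrary rates. We also show that lotteries can strictly raise revenue when values are uniform on intervals $[0,b_i]$ of different lengths, in contrast with the recently settled case of equal lengths.
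\end{abstract}

\section{Introduction}

A monopolist with one product and a regular distribution of values has an easy problem. She computes marginal revenue (MR) at each price and sells down to the point where it vanishes \citep{BR}. \citet[henceforth CG]{CG} carry this reasoning over to several products. Their main theorem gives first- and second-order conditions (FOC and SOC) that every optimal price schedule satisfies. For two symmetric products they add a sufficient condition and recover the optimal mechanism from the distribution. With more products their conditions are only necessary, and they conjecture that a recursive version of the approach can solve particular distributions.

For many products, the literature offers a general certificate and a few solved cases. \citet{DDT17} show that a mechanism is optimal exactly when it admits a dual solution. That solution includes a rearrangement of mass in the convex order, which is the multidimensional form of ironing \citep{RC}. \citet{DDT13} and \citet{GKa} avoid ironing by dropping the convexity constraint on the buyer's utility. This relaxation is exact in several two-product problems \citep{DDT13,GKb}. For arbitrarily many products, it is exact for i.i.d.\ exponential values \citep{G15}. It is also exact for i.i.d.\ uniform values, by the recent proof of \citet{BC} that the deterministic Straight-Jacket Auction is optimal.\footnote{\citet{MV} treated two and three uniform products, and \citet{GKa} up to six. \citet{BC} also prove uniqueness, and they report independent computer-assisted work by Thelen and by Fang.} These results proceed by proposing a mechanism and verifying it. We know of no earlier condition on a general family of marginals that guarantees exactness for every number of products.

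We give such a condition and show that it is sharp. Fix a mechanism, cut the price of the grand bundle to $t$, and consider the buyers who would then purchase it. CG's SOC asks that the MR of this set be nonnegative for some small cuts. We ask that, at every $t$, its MR be the \emph{largest possible} among all upper sets of buyers whose total value is at least $t$. The largest possible value $M(t)$ depends only on the distribution, and the problems for different $t$ are separate.

Theorem~\ref{thm:main} shows that this condition characterizes optimality whenever values are independent and each density has a concave, nonincreasing elasticity. The maximal revenue is $\int_0^\infty M(t)\dd t$, and the maximizing sets determine the unique optimal mechanism. The class contains the uniform, exponential and half-normal distributions, the power-law, Gamma, Beta and Weibull distributions with bounded densities, and their truncations from above. They may be combined freely across products. We need neither symmetry nor the hazard rate condition that CG use for two products. Theorem~\ref{thm:sharp} is the converse: for any other density on a bounded interval, the characterization fails once two suitable products from the class are added.

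The proof does not guess a mechanism. It takes any solution candidate for the relaxed problem and replaces it by the nearest incentive-compatible one in mean square. The replacement leaves the same expected rent and generates weakly more surplus from \emph{each} product. Behind this is a one-dimensional fact: conditional expectations above a cutoff are concave when the cutoff is indexed by the elasticity of demand.\footnote{The projection argument adapts the criterion for invariance of a convex set under resolvents in \citet{Brezis}. Decomposition into level sets is standard in isotonic regression and total variation problems. For uniform values our set problem is an anisotropic isoperimetric problem, and convexity of solutions to such problems is studied by \citet{CCMN}. Convexity, in the form of a convex density on the purchase regions of the Straight-Jacket Auction, also drives the isoperimetric inequality of \citet{BC}.}

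We draw three consequences. First, products that are not sold with certainty can be removed from the problem and replaced by a weight on the buyer's rent. This is a recursion of the kind CG anticipate. Second, for exponential values with arbitrary rates, every buyer receives the products with the lowest means for sure and the others with probabilities proportional to their rates. Third, the optimality of deterministic prices for uniform values does not survive asymmetry. It holds on every cube $[0,b]^N$ \citep{BC} and on every rectangle $[0,b_1]\times[0,b_2]$ \citep{TSN}, but Theorem~\ref{thm:lottery} shows that it fails on some box $\prod_i[0,b_i]$.

Section~\ref{sec:main} states the characterization and its converse. Section~\ref{sec:iron} explains why ironing is unnecessary. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:end} concludes. The Appendix contains all proofs not given in the text.

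\section{A Complete Marginal Revenue Condition}\label{sec:main}

\subsection{Setup}

A seller offers $N$ costless products to a buyer with additive values $\x=(x_1,\dots,x_N)$. The values are independent, and $x_i$ has distribution $G_i$ on $[0,b_i]$. We allow $b_i=\infty$, in which case the interval is $[0,\infty)$. Let $\mathcal X$ be the product of these intervals. Throughout, the density $g_i$ is bounded, positive and continuously differentiable on $(0,b_i)$, and both $x^2g_i$ and $x(1+x)|g_i'|$ are integrable. Write
\[
\Gb_i=1-G_i,\qquad h_i(x)=\frac{xg_i'(x)}{g_i(x)},\qquad \Elas_i(x)=\frac{xg_i(x)}{\Gb_i(x)} .
\]
We write $b_ig_i(b_i)$ for the limit of $xg_i(x)$ at $b_i$. It is zero if $b_i=\infty$.

A mechanism is a price schedule on $[0,1]^N$. We identify it with the buyer's indirect utility $u$, which may be any nonnegative convex function with $0\le\partial_iu\le1$ \citep{Rochet}. The allocation is $\nabla u$ and the payment is $\x\cdot\nabla u-u$. A positive $u(\zero)$ could be collected as a fee, so we take $u(\zero)=0$. It is convenient to work with
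\[
w(\x)=\one\cdot\x-u(\x).
\]
This is the most that type $\x$ would pay for the grand bundle $\one$ when the mechanism is his alternative. The set of mechanisms becomes
\[
\W=\{w:\ w\text{ is concave},\ 0\le\partial_iw\le1\text{ for all }i,\ w(\zero)=0\},
\]
and the effective price of the grand bundle is $\overline p(\one)=\sup w$.

Let $\nu_i$ be the signed measure with density $-(1+h_i)g_i$ and an atom of mass $b_ig_i(b_i)$ at $b_i$. Its tails are $\nu_i([s,b_i])=sg_i(s)$, and its total mass is zero. For $\gamma>0$ and a Borel function $v$ of at most linear growth, define
\[
L_i(v)=\int v\dd(\nu_i\otimes G_{-i}),\qquad \TR_\gamma(v)=\gamma\,\E[v]-\sum_iL_i(v).
\]
Then $L_i(v)\ge0$ if $v$ is nondecreasing, and $L_i(v)=\E[x_i\partial_iv]$ if $v$ is Lipschitz. Hence, for $w\in\W$, $L_i(w)$ is the surplus lost on product $i$ and $\TR_1(w)$ is expected revenue. Up to a constant, $\TR_\gamma(w)$ is revenue plus $(1-\gamma)\E[u]$. The case $\gamma=1-\omega$ is CG's regulation problem. We call $\gamma$ the \emph{weight}, and call a mechanism \emph{optimal} if it maximizes $\TR_\gamma$ over $\W$. An optimal mechanism exists by the Arzel\`a--Ascoli theorem and dominated convergence. We omit $\gamma$ when it is fixed.

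\subsection{Demand for the Grand Bundle}

If the price of the grand bundle is cut to $t$, it is demanded by the types in
\[
\D_t=\{\x:w(\x)\ge t\}.
\]
This is an upper set: it contains, with any type, all coordinatewise larger types. Define the marginal revenue of a Borel set $V$ by $\MR(V)=\TR(\I_V)$. For $\gamma=1$ this is $-\mu(V)$, where $\mu$ is CG's signed measure. By their Lemma~1, $\MR(\D_t)$ is the left marginal revenue of the grand bundle after the cut. Their FOC for this bundle concerns $t=\overline p(\one)$, and their SOC concerns $t$ just below it.

Let $\V_t$ be the family of Borel upper sets, including the empty set, contained in $\{\x:\one\cdot\x\ge t\}$. Put
\[
M(t)=\sup_{V\in\V_t}\MR(V).
\]
This function is nonnegative and nonincreasing. Every mechanism has $\D_t\in\V_t$, and our condition is
\begin{equation}\label{MAX}
\MR(\D_t)=M(t)\quad\text{for every }t>0.\tag{MAX}
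\end{equation}
It is the optimality condition for the relaxed problem
\begin{equation}\label{R}
\max\ \TR_\gamma(v)\quad\text{over nondecreasing Borel }v\text{ with }0\le v\le\one\cdot\x .\tag{R}
\end{equation}
Problem \eqref{R} retains participation and the requirement that rent rise by no more than value. It drops convexity of the rent.

\begin{lemma}\label{lem:layers}
The value of \eqref{R} is $\int_0^\infty M(t)\dd t$. A feasible $v$ solves \eqref{R} if and only if $\MR(\{v\ge t\})=M(t)$ for every $t>0$. In particular, a mechanism satisfying \eqref{MAX} is optimal.\footnote{The proof uses only that $\TR$ is integration against a signed measure. Sufficiency of \eqref{MAX} therefore also holds for correlated values.}
\end{lemma}

\subsection{The Characterization}

The substantive question is whether any mechanism satisfies \eqref{MAX}. Nothing in the definition of $M$ asks the maximizing sets to be convex, or to fit together as the level sets of a concave function.

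\begin{definition}
The density $g_i$ is \emph{elasticity-regular (ER)} if $h_i$ is concave and nonincreasing on $(0,b_i)$.
\end{definition}

For $\eta,\eta'\ge1$ and $\theta\ge0$, densities proportional to
\[
x^{\eta-1}e^{-\theta x},\qquad x^{\eta-1}(b-x)^{\eta'-1},\qquad x^{\eta-1}e^{-\theta x^\eta},\qquad e^{-(x+\theta)^2/2}
\]
are ER. The property is preserved by rescaling and by truncation from above.

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $\gamma>0$, and suppose that every $g_i$ is ER.
\begin{enumerate}
\item A mechanism is optimal if and only if it satisfies \eqref{MAX}. The optimal value is $\int_0^\infty M(t)\dd t$.
\item The optimal mechanism is unique, and almost everywhere it is the only solution of \eqref{R}. It prices the grand bundle at $\overline p(\one)=\sup\{t:M(t)>0\}$. For $0<t<\overline p(\one)$, the maximizer of $\MR$ over $\V_t$ is unique up to a null set and equals the closed convex set $\D_t$. These maximizers determine the mechanism through
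\[
u(\x)=\one\cdot\x-\int_0^{\overline p(\one)}\I_{\D_t}(\x)\dd t .
\]
\item The optimal $u$ is nonincreasing in $\gamma$ and jointly convex in $(\x,\gamma)$.
\end{enumerate}
\end{theorem}

\begin{example}
Take two values uniform on $[0,1]$ and $\gamma=1$. The optimal prices are $2/3$ and $(4-\sqrt2)/3$ \citep{MV}. With $a=(t-2/3)_+$, the maximizing set is $\{x_1+x_2\ge t,\ \min_ix_i\ge a\}$. Thus $M(t)=1-\frac32t^2$ for $t\le2/3$, and $M(t)=\frac13-2a+\frac32a^2$ from there until it vanishes at the price of the bundle. The area under $M$ is the optimal revenue $(12+2\sqrt2)/27$.
\end{example}

The hypothesis of Theorem~\ref{thm:main} cannot be weakened for even one product.

\begin{theorem}\label{thm:sharp}
Let $\gamma=1$. Suppose that $b_1<\infty$ and that $g_1$ is not ER. Then there are ER densities $g_2,g_3$ with bounded supports such that no mechanism for the three products satisfies \eqref{MAX}. The maximal revenue is then strictly below $\int_0^\infty M(t)\dd t$.
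\end{theorem}

\section{Why Ironing Is Unnecessary}\label{sec:iron}

In this section every $g_i$ is ER. We begin with the one-dimensional fact on which Theorem~\ref{thm:main} rests.

\begin{lemma}\label{lem:concave}
Let $X$ have an ER density on $[0,b]$. Then $\Elas$ is an increasing convex bijection from $[0,b)$ to $[0,\infty)$. If $w(x,y)$ is concave on the product of $[0,b]$ and a convex set, and $0\le\partial_xw\le1$, then
\[
(e,y)\longmapsto\E[\,w(X,y)\mid\Elas(X)\ge e\,]
\]
is jointly concave.
\end{lemma}

To obtain uniqueness we treat the weight as one more variable. Let $\Gamma\subset(0,\infty)$ be a single point or a bounded open interval, with the uniform probability. In the rest of this section, $\E$, $L_i$ and the $L^2$ inner product also average over $\gamma\in\Gamma$. Let $\C$ be the set of square-integrable concave functions $w(\x,\gamma)$ on $\mathcal X\times\Gamma$ with $0\le\partial_iw\le1$ for all $i$. It is closed and convex in $L^2$. Call a Borel function $v(\x,\gamma)$ \emph{admissible} if each $v(\cdot,\gamma)$ is feasible for \eqref{R}.

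The next lemma takes a small step toward reducing the loss on product $i$, working on each line in direction $i$ separately. Its content is that this step preserves concavity \emph{across} lines.

\begin{lemma}\label{lem:step}
For each $w\in\C$, each $i$ and each $\tau>0$, there is $w^\tau\in\C$ such that
\begin{equation}\label{eq:step}
\tau\,[L_i(v)-L_i(w^\tau)]\ \ge\ \langle w-w^\tau,\ v-w^\tau\rangle\quad\text{for every admissible }v.
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:proj}
Let $v$ be admissible and let $w$ be its $L^2$ projection onto $\C$. Then
\[
w\le\one\cdot\x,\qquad\E[\gamma w]=\E[\gamma v],\qquad L_i(w)\le L_i(v)\ \text{ for every }i .
\]
\end{proposition}

\begin{proof}
The function $\min(w,\one\cdot\x)$ belongs to $\C$ and is pointwise at least as close to $v$, so it equals $w$. The functions $w\pm\gamma$ belong to $\C$, so $\langle v-w,\gamma\rangle=0$.

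Fix $i$. Since $w^\tau\in\C$ and $w$ is the projection, $\langle v-w,w^\tau-w\rangle\le0$. Hence \eqref{eq:step} gives
\[
\tau\,[L_i(v)-L_i(w^\tau)]\ \ge\ \|w-w^\tau\|^2 .
\]
It follows that $0\le L_i(w^\tau)\le L_i(v)$, and that $w^\tau\to w$ in $L^2$ as $\tau\downarrow0$. Along a subsequence these concave functions converge locally uniformly in the interior, so their gradients converge almost everywhere. By dominated convergence, $L_i(w)=\lim\E[x_i\partial_iw^\tau]\le L_i(v)$.
\end{proof}

With $\Gamma=\{\gamma\}$, the proposition says that every feasible point of \eqref{R} is weakly dominated by the mechanism $w-w(\zero)$. Together with Lemma~\ref{lem:layers}, this proves part (i) of Theorem~\ref{thm:main}.

\section{Applications}\label{sec:app}

\subsection{Removing Products}

The following recursion does not require ER densities.

\begin{proposition}\label{prop:slice}
Let $w\in\W$ be bounded and solve \eqref{R} with weight $\gamma$. Let $J$ be a set of products and $O$ an open subset of $\prod_{j\in J}(0,b_j)$. Suppose that, for some $\kappa>0$ and all $j\in J$, we have $\partial_jw\ge\kappa$ almost everywhere on $\{\x:\x_J\in O\}$. Put
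\[
\gamma(\x_J)=\gamma+\sum_{j\in J}\bigl(1+h_j(x_j)\bigr).
\]
Then $\gamma(\x_J)\ge0$ on $O$. Wherever it is positive, $w(\cdot,\x_J)-\one\cdot\x_J$ is a mechanism for the remaining products, and it solves \eqref{R} for them with weight $\gamma(\x_J)$.
\end{proposition}

When $\gamma=1$ and only product $i$ remains, it is sold above the cutoff $\zeta$ with
\[
\Elas_i(\zeta)=N+\sum_{j\ne i}h_j(x_j).
\]
For $N=2$ this is CG's elasticity rule.

\subsection{Exponential Values}

Let $\gamma=1$ and let $x_j$ be exponential with rate $\lambda_j$, where $\lambda_1\ge\dots\ge\lambda_N$. \citet{DDT13} solve the case $N=2$, and \citet{G15} solves the case of equal rates. Let $P_k(\gamma')$ be the price of the grand bundle that Theorem~\ref{thm:main} gives for products $1,\dots,k$ and weight $\gamma'$. It is concave in $\gamma'$ by part (iii). Set $P_0=0$.

\begin{corollary}\label{cor:exp}
For almost every type $\x$ there is $k\in\{0,\dots,N\}$ such that his allocation and rent in the optimal mechanism are
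\[
(1,\dots,1,\ s\lambda_{k+1},\dots,s\lambda_N)\qquad\text{and}\qquad x_1+\dots+x_k-P_k(\gamma'),
\]
where $\gamma'=1+\sum_{j>k}(1-\lambda_jx_j)$ and, if $k<N$, $s=P_k'(\gamma')$.
\end{corollary}

The optimal menu is therefore at most one-dimensional, however many products there are. Since $P_1(\gamma')=\gamma'/\lambda_1$, the case $k=1$ is the single lottery $(1,\lambda_2/\lambda_1,\dots,\lambda_N/\lambda_1)$ at price $N/\lambda_1$.

\subsection{Uniform Values}

A mechanism is \emph{deterministic} if it prices only subsets of the products, so that $u(\x)=\max_T(\sum_{i\in T}x_i-p_T)$. For uniform values on any box $\prod_i[0,b_i]$, Theorem~\ref{thm:main} shows that the relaxation is exact and that the optimum is unique, as on the cube. It is natural to expect the optimum to be deterministic as well. This is false.

\begin{theorem}\label{thm:lottery}
There exist $N$ and $b_1,\dots,b_N>0$ such that, when values are independent and uniform on $[0,b_i]$, every deterministic mechanism earns strictly less than the maximal revenue.
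\end{theorem}

The proof compares two properties of the rent $r_T$ of a buyer who has the top value for the products in $T$ and value zero for the others. If the optimum is deterministic, \eqref{MAX} forces $r$ to be supermodular. On the other hand, $\sqrt r$ is subadditive. It is almost additive between one product and a large block of small products, but strictly subadditive between two comparable products. Adding two such products to a sufficiently valuable block then violates supermodularity.

\section{Concluding Remarks}\label{sec:end}

For independent ER values, multiproduct pricing reduces to maximizing marginal revenue one price at a time, and the class of densities cannot be enlarged. The results have limits. For correlated values we prove only that \eqref{MAX} is sufficient. The maximizing sets need not have closed forms; in particular, we do not rederive the prices of the Straight-Jacket Auction. The example behind Theorem~\ref{thm:lottery} uses very many products, and we do not know the smallest number for which lotteries help. We also leave open whether deterministic prices are optimal for every number of i.i.d.\ power-law values.

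\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:layers}}

If $v$ is feasible, then $\{v\ge t\}\in\V_t$. By Fubini's theorem,
\[
\TR(v)=\int_0^\infty\MR(\{v\ge t\})\dd t\le\int_0^\infty M(t)\dd t .
\]
Conversely, take $\varepsilon>0$ and $V_k\in\V_{k\varepsilon}$ for $k=1,\dots,n$. The bounded function $\varepsilon\sum_k\I_{V_k}$ is feasible, because $\x$ lies in at most $\one\cdot\x/\varepsilon$ of these sets. Hence the value is at least $\varepsilon\sum_{k\le n}M(k\varepsilon)\ge\int_\varepsilon^{(n+1)\varepsilon}M$. Letting $n\to\infty$ and then $\varepsilon\to0$ identifies the value. It is finite because $\TR(v)\le\gamma\E[\one\cdot\x]$.

Thus $v$ is a solution if and only if $\MR(\{v\ge t\})=M(t)$ for almost every $t$. In that case, for any $t>0$, let $s\uparrow t$ through points of equality. This gives $\MR(\{v\ge t\})=\lim M(s)\ge M(t)$, so equality holds at $t$ too. \qed

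\subsection{Proof of Lemma \ref{lem:concave}}

Write $E=\Elas$. We have $h(0+)\ge0$, since otherwise $g$ would be unbounded near zero. By concavity of $h$, the ratio $h(x)/x=(\log g)'(x)$ is then nonincreasing. A log-concave density has a nondecreasing hazard rate, so $E(x)/x$ is nondecreasing and $xE'\ge E>0$ on $(0,b)$. Also $E(0)=0$, and $E(x)\to\infty$ as $x\to b$; for $b<\infty$ this is because the hazard rate is not integrable. So $E$ is an increasing bijection onto $[0,\infty)$.

\medskip\noindent\textbf{Step 1: $E$ is convex.}
Let $\ell(x)=a_0+a_1x$ be the tangent to $E$ at $x_0\in(0,b)$. Then $a_1>0\ge a_0$. On the part of $(0,b)$ where $\ell>0$, define
\[
\Psi=\frac{xg}{\ell}-\Gb=\frac{\Gb}{\ell}(E-\ell),\qquad k=h+\ell+\frac{a_0}{\ell}.
\]
Differentiation gives $\Psi'=gk/\ell$, and $k$ is concave. Tangency gives $\Psi(x_0)=0$ and $k(x_0)=0$. Since $\Psi(b-)\ge0$, we have $k\ge0$ at some point to the right of $x_0$. By concavity, $k\le0$ to the left of $x_0$, and hence $\Psi\ge0$ there. Thus $E\ge\ell$ on $(0,x_0]$, this being trivial where $\ell\le0$. For fixed $x$, the derivative of $(E(x_0)-E(x))/(x_0-x)$ in $x_0>x$ equals $(E(x)-\ell(x))/(x_0-x)^2\ge0$. So $E$ is convex.

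\medskip\noindent\textbf{Step 2: integrated quantiles are concave in $E$.}
Put $A=xg+(1+h)\Gb$ and $B=\Gb^2/g$. Then $E'=A/B$, so $A>0$. The function $A$ is locally Lipschitz, with $A'=h'\Gb$ almost everywhere.

For $z\in(0,1)$, let $Q(\theta,z)$ be the $z$-quantile of $X$ given $X\ge\theta$, so that $\Gb(Q)=(1-z)\Gb(\theta)$. Fix $z$ and write
\[
s=Q(\theta,z),\qquad\Lambda(\theta)=\int_0^zQ(\theta,z')\dd z',\qquad I(\theta)=\int_\theta^s\Gb(x)\dd x .
\]
Using $\partial_\theta Q(\theta,z')=(1-z')g(\theta)/g(Q)$ and the substitution $x=Q(\theta,z')$, we obtain
\[
\Lambda'(\theta)=\frac{I(\theta)}{B(\theta)},\qquad I'(\theta)=\Gb(\theta)\left(\frac{B(s)}{B(\theta)}-1\right).
\]
Step 1 gives $B(s)/B(\theta)\le A(s)/A(\theta)$. Since $h'$ is nonincreasing, $A(s)-A(\theta)\le h'(\theta)I(\theta)$. Therefore, for almost every $\theta$,
\[
I'(\theta)A(\theta)\le\Gb(\theta)\bigl(A(s)-A(\theta)\bigr)\le\Gb(\theta)h'(\theta)I(\theta)=A'(\theta)I(\theta).
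\]
So $\Lambda'/E'=I/A$ is nonincreasing, and $\Lambda$ is a concave function of $e=E(\theta)$. By continuity this extends to $e=0$ and to $z=1$.

\medskip\noindent\textbf{Step 3: joint concavity.}
Write $Q_e=Q(E^{-1}(e),\cdot)$. Let $(e,y)=\alpha(e_0,y_0)+(1-\alpha)(e_1,y_1)$ with $\alpha\in[0,1]$, and put $Y=\alpha Q_{e_0}+(1-\alpha)Q_{e_1}$. By Step 2, $\int_0^z(Y-Q_e)\le0$ for every $z\in(0,1]$. Let $a(z)$ be the right derivative of $w(\cdot,y)$ at $Q_e(z)$. It is nonnegative, bounded and nonincreasing, so $\int_0^1a\,(Y-Q_e)\le0$. Using concavity of $w$ twice,
\[
\alpha\int_0^1w(Q_{e_0},y_0)+(1-\alpha)\int_0^1w(Q_{e_1},y_1)\le\int_0^1w(Y,y)\le\int_0^1w(Q_e,y).
\]
This is the claim. \qed

\subsection{Proof of Lemma \ref{lem:step}}

We drop the index $i$, and let $y=(\x_{-i},\gamma)$ label the lines in direction $i$. Set $h(0)=h(0+)$. On each line define
\begin{gather*}
\tilde w(s)=w(s)+\tau(1+h(s)),\qquad\hat w(s)=\sup_{r\le s,\ r<b}\tilde w(r),\\
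\Pi(s)=\E[w(X)\mid X\ge s]-\tau\Elas(s),\qquad\pi=\sup_{0\le s<b}\Pi(s),\qquad w^\tau=\min(\hat w,\pi).
\end{gather*}

\noindent\emph{Shape of $w^\tau$.}
Since $h$ is concave, $\tilde w$ and $\hat w$ are jointly concave in $(s,y)$. By Lemma~\ref{lem:concave}, $\pi$ is the supremum over $e$ of a jointly concave function of $(e,y)$. It is therefore concave in $y$, with $+\infty$ allowed. So $w^\tau$ is concave. It is nondecreasing in $s$, and its slope in $s$ is at most one because $h$ is nonincreasing. Raising $x_j$ by $\varepsilon$, for $j\ne i$, raises $w$ by between $0$ and $\varepsilon$ along the whole line. The same then holds for $\hat w$, $\pi$ and $w^\tau$.

\medskip\noindent\emph{The inequality on one line.}
Let $\sigma=\tau\nu+(w^\tau-w)G$. We claim that $\sigma$ has total mass zero and nonnegative tails, and that $\int w^\tau\dd\sigma=0$. We use the identities
\[
\Pi(s)=\E[\tilde w(X)\mid X\ge s]-\frac{\tau\,bg(b)}{\Gb(s)},\qquad\Pi'=\frac{g}{\Gb}\,(\Pi-\tilde w).
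\]
If $b=\infty$ and $\tilde w$ is nondecreasing, then $\Pi\ge\tilde w$. Hence $w^\tau=\tilde w$ and $\sigma=0$, which proves the claim.

In every other case $\Pi(s)\to-\infty$ as $s\to b$, because either $b<\infty$ and $\Elas\to\infty$, or $b=\infty$ and $\tilde w\to-\infty$. So $\Pi$ has a maximizer $\theta<b$. If $\theta=0$, the second identity gives $\tilde w(0)\ge\pi$. If $\theta>0$, it gives $\tilde w(\theta)=\pi$. The first identity then shows that $\tilde w(s)\ge\tilde w(\theta)$ for some $s>\theta$, so the concave function $\tilde w$ is nondecreasing on $[0,\theta]$. In both cases,
\[
w^\tau=\tilde w\ \text{ on }[0,\theta),\qquad w^\tau=\pi\ \text{ on }[\theta,b].
\]
Thus $\sigma$ vanishes on $[0,\theta)$. For $\theta\le s<b$,
\[
\sigma([s,b])=\Gb(s)\bigl(\pi-\Pi(s)\bigr)\ge0,
\]
with equality at $s=\theta$. The claim follows.

Consequently $\int(v-w^\tau)\dd\sigma\ge0$ for every nondecreasing $v$ of at most linear growth. Moreover, $w^\tau-w$ is 1-Lipschitz with mean zero on each line, so $w^\tau$ is square-integrable and belongs to $\C$. Integrating over the lines gives \eqref{eq:step}. \qed

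\subsection{Proof of Theorem \ref{thm:main}}

Part (i) was proved after Proposition~\ref{prop:proj}. In particular, for each $\gamma$ some mechanism $w_\gamma$ solves \eqref{R}.

\medskip\noindent\textbf{Step 1: comparison across weights.}
Let $v$ and $v'$ solve \eqref{R} with weights $\gamma<\gamma'$, and let $d=(v-v')_+$. Both $v-d=\min(v,v')$ and $v'+d=\max(v,v')$ are feasible. Hence $\TR_\gamma(d)\ge0\ge\TR_{\gamma'}(d)$, which gives $(\gamma'-\gamma)\E[d]\le0$. So $v\le v'$ almost everywhere.

\medskip\noindent\textbf{Step 2: uniqueness and part (iii).}
By Step 1, $w_\gamma(\x)$ is nondecreasing in $\gamma$. It is continuous in $\x$, so it is jointly Borel. Let $W$ be its projection onto $\C$ for a bounded open interval $\Gamma$. By Proposition~\ref{prop:proj}, the average of $\TR_\gamma(W(\cdot,\gamma))$ is at least the average optimal value, and $W(\zero,\gamma)\le0$. Since $W(\cdot,\gamma)-W(\zero,\gamma)\in\W$, it follows that $W(\cdot,\gamma)$ belongs to $\W$ and solves \eqref{R} for almost every $\gamma\in\Gamma$.

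Now let $v$ solve \eqref{R} at any $\gamma\in\Gamma$. By Step 1, $W(\cdot,\gamma')\le v\le W(\cdot,\gamma'')$ almost everywhere, along sequences $\gamma'\uparrow\gamma$ and $\gamma''\downarrow\gamma$. As $W$ is concave, it is continuous in $\gamma$, so $v=W(\cdot,\gamma)$ almost everywhere. This proves uniqueness. It also shows that $w_\gamma=W(\cdot,\gamma)$ on $\Gamma$, which gives part (iii).

\medskip\noindent\textbf{Step 3: the maximizing sets.}
Let $w$ be optimal and let $V\in\V_t$ attain $M(t)$. For every $s>0$,
\[
\MR(V\cup\D_s)+\MR(V\cap\D_s)=M(t)+M(s).
\]
If $s\le t$, then $V\cap\D_s\in\V_t$, so $V\cup\D_s\in\V_s$ attains $M(s)$. By Lemma~\ref{lem:layers}, $\max(w,t\I_V)$ solves \eqref{R}. If $s>t$, then $V\cup\D_s\in\V_t$, so $V\cap\D_s\in\V_s$ attains $M(s)$. Hence the function equal to $w$ on $V$ and to $\min(w,t)$ elsewhere also solves \eqref{R}. By uniqueness,
\[
\{w>t\}\subseteq V\subseteq\{w\ge t\}\quad\text{up to null sets.}
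\]
For $t<\sup w$, the set $\{w=t\}$ is null by concavity, and $\{w>t\}$ is not null. So $V=\D_t$ up to a null set. In particular the empty set is not a maximizer, and $M(t)>0$. For $t>\sup w$, \eqref{MAX} gives $M(t)=0$. The formula for $u$ is the layer-cake formula for $w$. \qed

\subsection{Proof of Proposition \ref{prop:slice}}

Let a prime denote the objective for the remaining products. If $d$ vanishes for $\x_J$ outside a compact subset of $O$, the definition of $\nu_j$ gives
\[
\TR_\gamma(d)=\int\TR'_{\gamma(\x_J)}\bigl(d(\cdot,\x_J)\bigr)\dd G_J(\x_J).
\]
Let $\chi(\x_J)\ge0$ be smooth with compact support in $O$. Let $v$ be bounded and feasible for \eqref{R} with the remaining products. For small $\varepsilon>0$, the bound $\partial_jw\ge\kappa$ makes both
\[
w-\varepsilon\chi\qquad\text{and}\qquad w+\varepsilon\chi\,(v+\one\cdot\x_J-w)
\]
feasible. Write $w'=w(\cdot,\x_J)-\one\cdot\x_J$. Since $\chi$ is arbitrary, optimality of $w$ and continuity in $\x_J$ give, throughout $O$,
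\[
\gamma(\x_J)\ge0,\qquad\TR'_{\gamma(\x_J)}(w')\ge\TR'_{\gamma(\x_J)}(v).
\]
Suppose that $\gamma(\x_J)>0$. Bounded functions approach the value of \eqref{R}, as the proof of Lemma~\ref{lem:layers} shows, so $w'$ achieves at least that value. Finally, $w'(\zero)\le0$ and $w'-w'(\zero)$ is a mechanism. It cannot exceed the value, so $w'(\zero)=0$. If no products remain, the same argument gives $w'=0$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

In terms of $u$, the objective is a constant plus $\sum_iL_i(u)-\gamma\E[u]$. For one product this is $\int u'\,(xg-\gamma\Gb)\dd x$. We first show that a very valuable product acts as an increase in the weight.

\begin{lemma}\label{lem:large}
Fix a set $S$ of products with bounded supports, a weight $\gamma>0$ and $\eta\ge1$. Add a product $j$ with $G_j(x)=(x/B)^\eta$ on $[0,B]$. For all large $B$, if a mechanism $w$ solves \eqref{R} for $S\cup\{j\}$ with weight $\gamma$, then some section $w(\cdot,x_j)-x_j$ is a mechanism that solves \eqref{R} for $S$ with weight $\gamma+\eta$.
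\end{lemma}

\begin{proof}
Let $C=\sum_{i\in S}b_i$ and $u_0(x_j)=u(\zero,x_j)$, so that $0\le u-u_0\le C$. We have $L_i(u)\le b_i$ for $i\in S$, and the positive part of $\nu_j$ has mass $\eta$. Hence
\[
\sum_iL_i(u)-\gamma\E[u]\le(1+\eta)C+\int_0^Bu_0'\,\psi,\qquad\psi(x)=(\eta+\gamma)(x/B)^\eta-\gamma .
\]
Selling product $j$ alone achieves $\int\psi_+$. Choose $\rho\in(0,1/2)$, independently of $B$, such that $\psi\le-\gamma/2$ on $[0,2\rho B]$. Optimality then gives $u_0(2\rho B)\le2(1+\eta)C/\gamma$. So $u$ is bounded, independently of $B$, on $\{x_j\le2\rho B\}$. By convexity, $\partial_ju\le1/2$ on $\{x_j<\rho B\}$ for large $B$. Apply Proposition~\ref{prop:slice} with $1+h_j=\eta$.
\end{proof}

Since $g_1$ is not ER, $h_1$ violates either monotonicity at two points or midpoint concavity at three points. Call these points the witnesses, and choose $c<b_1$ above them. Let $\delta=(b_1-c)/8$. Choose $\gamma\ge2$ so large that
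\[
\gamma\,\delta\,\Gb_1(c+4\delta)\ge b_1+\delta,\qquad\gamma+1+h_1>0\ \text{ at the witnesses}.
\]
Let $g_2\propto e^{-\lambda x}$ on $[0,\delta]$. Then $\Elas_2(z/\lambda)=z/(1-e^{z-\lambda\delta})$, so $\lambda\Elas_2^{-1}(e)\to e$ as $\lambda\to\infty$. Fix $\lambda$ so large that
\[
\zeta(x_1)=\Elas_2^{-1}\bigl(\gamma+1+h_1(x_1)\bigr)
\]
violates the same inequality as $h_1$ at the witnesses.

Suppose that a mechanism solves \eqref{R} for products 1 and 2 with weight $\gamma$. Comparison with no trade gives $\gamma\E[u]\le b_1+\delta$. Hence $u(c+4\delta,0)\le\delta$, and $u\le2\delta$ on $\{x_1\le c+4\delta\}$. By convexity, $\partial_1u\le1/2$ on $\{x_1<c\}$. Proposition~\ref{prop:slice} now gives $u(x_1,x_2)=(x_2-\zeta(x_1))_+$ at each witness $x_1$. There $\zeta$ agrees with $\delta-u(\cdot,\delta)$, which is concave and nonincreasing. This is a contradiction.

Add product 3 as in Lemma~\ref{lem:large}, with weight $1$ and $\eta=\gamma-1$. Then no mechanism solves \eqref{R} with weight $1$. Since an optimal mechanism exists, Lemma~\ref{lem:layers} gives both assertions. \qed

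\subsection{Proof of Corollary \ref{cor:exp}}

Use the coordinates $y_j=\lambda_jx_j$ and write $n_j=\partial w/\partial y_j$. Then
\[
\MR(V)=\int_V(N+1-\one\cdot\y)\,e^{-\one\cdot\y}\dd\y .
\]
So $M(t)=0$ for $t\ge(N+1)/\lambda_N$, and the optimal $w$ is bounded.

\medskip\noindent\textbf{Step 1: $n_j\le n_l$ for $j<l$.}
Fix $0<t<\sup w$. Consider the segments on which $y_j+y_l$ and all other coordinates are constant. Each meets $\D_t$ in an interval, possibly empty. Slide every such interval to the end of its segment at which $y_j=0$, and call the resulting set $V$. This leaves $\MR$ unchanged and does not lower $\one\cdot\x$.

The set $V$ is an upper set. Indeed, since $\D_t$ is an upper set, raising $y_j+y_l$ by $\varepsilon$ lengthens a nonempty interval by at least $\varepsilon$, and raising another coordinate does not shorten it. By Theorem~\ref{thm:main}(ii), $V=\D_t$ up to a null set. As $t$ is arbitrary and $w$ is continuous, $w$ is nondecreasing in the direction $\mathbf e_l-\mathbf e_j$.

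\medskip\noindent\textbf{Step 2: removing the other products.}
Let $\y$ be an interior point at which $w$ is differentiable. By Step 1, the vanishing derivatives there are $n_1,\dots,n_k$ for some $k$. If $k=N$, then $w(\y)=\sup w$ and we are done. Otherwise let $J=\{k+1,\dots,N\}$. By concavity, $\y$ maximizes $w$ among points with the same coordinates in $J$.

Choose $\y^+=\y+\varepsilon\mathbf e_{k+1}$ with $a=w(\y^+)-w(\y)>0$. Let $\z$ be any point of differentiability with $\z_J$ close enough to $\y_J$. Since $w$ is Lipschitz, $w(\z)\le w(\y)+a/2$. Concavity and Step 1 then give
\[
\frac a2\le\sum_jn_j(\z)(y_j^+-z_j)\le n_{k+1}(\z)\Bigl(\sum_{j\le k}y_j+2\varepsilon\Bigr)+\frac a4 .
\]
So $n_j(\z)$ is bounded away from zero for all $j\in J$, and Proposition~\ref{prop:slice} applies on a neighborhood of $\y_J$. The weight $\gamma'=1+\sum_{j\in J}(1-z_j)$ is nonnegative on that open set, and hence positive.

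By Theorem~\ref{thm:main}, each such section is the optimal mechanism for products $1,\dots,k$ with weight $\gamma'$. Therefore $u\ge x_1+\dots+x_k-P_k(\gamma')$ near $\y$, with equality at $\y$. The right side is convex and $u$ is differentiable at $\y$, so their gradients agree there. This gives the stated allocation. \qed

\subsection{Proof of Theorem \ref{thm:lottery}}

Give each product a number $\beta_i>0$. We write $T+j$ and $T-U$ for union and difference, and $y(U)=\sum_{i\in U}y_i$. For a bounded Borel lower set $A\subseteq\mathbb R_+^T$, let $\pi_iA=\{\y_{-i}:(0,\y_{-i})\in A\}$ and
\[
P(A)=\sum_{i\in T}\beta_i|\pi_iA|,\qquad\delta(A)=|A|-P(A).
\]
Here $|\cdot|$ is volume, and a point has zero-dimensional volume one. The quantity $\delta$ is a weighted form of the deficiency of \citet{GKa}. Let $\Delta_T(\tau)=\{\y\ge\zero:y(T)\le\tau\}$, and define $r_\varnothing=0$ and
\[
r_T=\inf\{\tau:\ \delta(A)>0\text{ for some lower set }A\subseteq\Delta_T(\tau)\}.
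\]
This is finite because large cubes have positive deficiency, and $r_{\{i\}}=\beta_i$. Since $\delta(\lambda A)=\lambda^{|T|-1}(\lambda|A|-P(A))$, no lower subset of $\Delta_T(r_T)$ has positive deficiency. If $A\subseteq\mathbb R_+^{T+j}$ has sections $A^s$ at $y_j=s$, then
\begin{equation}\label{eq:sections}
\delta(A)=\int_0^\infty\delta(A^s)\dd s-\beta_j|\pi_jA| .
\end{equation}

\medskip\noindent\textbf{Step 1: bounds on $r$.}
For nonempty $T$ and $j\notin T$, we claim that
\begin{equation}\label{eq:lower}
r_{T+j}>r_T+\beta_j,\qquad\sqrt{r_{T+j}}\ge\sqrt{r_T}+\sqrt{\beta_j/2}.
\end{equation}
By induction, $r_T>0$. Shrinking a lower set $A'\subseteq\Delta_T(\tau)$ into $\Delta_T(r_T)$ shows that $\delta(A')\le(1-r_T/\tau)_+|A'|$. Apply this in \eqref{eq:sections}, where every section lies in $\pi_jA$. We obtain $r_{T+j}>r_T$ and
\[
\beta_j\le\int_{r_T}^{r_{T+j}}\Bigl(1-\frac{r_T}{\tau}\Bigr)\dd\tau .
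\]
The integrand is less than $1$ and at most $2(1-\sqrt{r_T/\tau})$. These two bounds give \eqref{eq:lower}.

For disjoint nonempty $T$ and $T'$, we also have
\begin{equation}\label{eq:upper}
\sqrt{r_{T\cup T'}}\le\sqrt{r_T}+\sqrt{r_{T'}} .
\end{equation}
To see this, take $A\subseteq\Delta_T(a^2)$ and $A'\subseteq\Delta_{T'}(a'^2)$ with positive deficiency. The ratio $P/|\cdot|$ adds under Cartesian products and scales inversely under dilation. Hence $\frac{a+a'}{a}A\times\frac{a+a'}{a'}A'$ has positive deficiency, and it lies in $\Delta_{T\cup T'}((a+a')^2)$.

\medskip\noindent\textbf{Step 2: $r$ need not be supermodular.}
Let $S=Z\cup\{1,2\}$, where $\beta_1=\beta_2=1$ and $Z$ consists of $n$ products with $\beta_i=200/n^2$. Starting from product 1 and adding those of $Z$ one at a time, \eqref{eq:lower} gives $\sqrt{r_{Z+1}}\ge11$. The same holds for product 2.

Let $l=1.001\cdot200/n$ and $A=\{\y\in[0,l]^Z:y(Z)\le1.001\,nl/2\}$. By the law of large numbers, $|A|=(1-o(1))\,l^n$, while $P(A)\le l^n/1.001$. So for large $n$ we have $\delta(A)>0$, and hence $\sqrt{r_Z}\le10.01$.

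The pentagon $\{\y\in[0,l]^2:y_1+y_2\le l+1\}$ has deficiency $(l^2-2l-1)/2$, which is positive at $l=2.42$. So $\sqrt{r_{\{1,2\}}}\le1.85$, and \eqref{eq:upper} gives $\sqrt{r_S}\le11.86$. Altogether,
\begin{equation}\label{eq:fail}
r_S+r_Z<241<242\le r_{Z+1}+r_{Z+2}.
\end{equation}

\medskip\noindent\textbf{Step 3: the selling problem.}
Choose an integer $c>|S|$ so large that $b_i=c\beta_i>4r_S$ for all $i\in S$. Let $x_i$ be uniform on $[0,b_i]$, and put $y_i=b_i-x_i$. For $T\subseteq S$, let $u_T$ be the optimal mechanism for the products in $T$ with weight $c-|T|$.

Here $\nu_i$ is a unit atom at $b_i$ minus $G_i$. Hence the MR of an upper set of types is $c/\prod_{i\in T}b_i$ times the deficiency of the corresponding lower set of $\y$. Theorem~\ref{thm:main}(ii) then shows that $u_T=r_T$ at $\y=\zero$. So $0\le u_T<b_j/4$, and convexity gives $\partial u_T/\partial x_j\le1/2$ on $\{x_j<b_j/2\}$. By Proposition~\ref{prop:slice}, uniqueness and continuity, setting $x_j=0$ in $u_T$ gives $u_{T-j}$.

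Suppose, for a contradiction, that $u_S$ is deterministic. We may price each subset $T$ so that the type with top values on $T$ and zero values elsewhere is just willing to buy it. That type has rent $r_T$. Therefore
\[
u_T=\max_{T'\subseteq T}\bigl(r_{T'}-y(T')\bigr)\quad\text{for every }T\subseteq S .
\]
By Theorem~\ref{thm:main}(i), whenever $r_T\le\tau\le2r_S$, the set
\[
A_T(\tau)=\{\y\ge\zero:\ y(U)\le\tau-r_{T-U}\text{ for all nonempty }U\subseteq T\}
\]
maximizes $\delta$ among lower subsets of $\Delta_T(\tau)$.\footnote{In the symmetric case these polytopes are the SIM-bodies of \citet{GKa}; see also \citet{JKS}.} In particular, $\delta(A_T(r_T))=0$.

We need one perturbation of this set. For nonempty $R\subseteq S$, let
\[
F(\mathbf l)=\delta\bigl(\{\y\ge\zero:y(U)\le l_U\text{ for all nonempty }U\subseteq R\}\bigr),\qquad l^0_U=r_R-r_{R-U}.
\]
By \eqref{eq:lower}, $l^0_U$ is positive and strictly increasing in $U$. So, near $\mathbf l^0$, the projection $\pi_k$ is cut out by the constraints with $k\notin U$. The volume of a polytope with fixed distinct normals and nonempty interior is continuously differentiable in the right-hand sides. Hence $F$ is continuously differentiable near $\mathbf l^0$.

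We have $F(\mathbf l^0)=0$, and $F\le0$ whenever $l_R=r_R$. So all partial derivatives at $\mathbf l^0$ vanish except the one in $l_R$. That one is positive, because $F(\lambda\mathbf l^0)$ has derivative $|A_R(r_R)|>0$ at $\lambda=1$. It follows that, for small $\varepsilon>0$, the set
\[
B=\bigl\{\y\ge\zero:\ y(R)\le r_R+\varepsilon/2,\ \ y(U)\le r_R-r_{R-U}-\varepsilon\text{ for }\varnothing\ne U\subsetneq R\bigr\}
\]
has $\delta(B)>0$.

\medskip\noindent\textbf{Step 4: the contradiction.}
By \eqref{eq:fail}, there are $T\subset S$ and $j\in S-T$ with
\[
r_{T+j}-r_T<s^*:=\max_{T'\subsetneq T}(r_{T'+j}-r_{T'}).
\]
Choose such a pair with $|T|$ minimal. On all smaller sets, the increment from adding any product is then monotone. In particular, the maximum is attained at $R=T-i$ for some $i\in T$.

Let $\varepsilon>0$ be small and $s=s^*-\varepsilon$. The set $A_{T+j}(r_T+s)$ extends to height $y_j=s$. Its top section is
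\[
A=\{\y\ge\zero:y(U)\le k_U\text{ for all nonempty }U\subseteq T\},\qquad k_U=r_T-\max(r_{T-U},\ r_{T+j-U}-s).
\]
These bounds satisfy
\[
k_U\ge r_T-r_{T-U}-\varepsilon,\qquad k_{\{i\}}=r_T-r_R-\varepsilon,\qquad k_T\le r_T .
\]
Cutting a thin layer off the top of $A_{T+j}(r_T+s)$ cannot raise its deficiency. By \eqref{eq:sections} and continuity of the sections, $\delta(A)\ge0$. If $R=\varnothing$, then $A=[0,\beta_i-\varepsilon]$ and $\delta(A)=-\varepsilon$, a contradiction.

Otherwise take $B$ from Step 3. We check that $B\subseteq\pi_iA$. For nonempty $U\subseteq R$, minimality of $T$ gives $r_T-r_{T-U}\ge r_R-r_{R-U}$, so $k_U\ge r_R-r_{R-U}-\varepsilon$. By \eqref{eq:lower}, for small $\varepsilon$,
\[
k_R\ge r_T-\beta_i-\varepsilon\ge r_R+\frac\varepsilon2,\qquad k_{U+i}\ge r_T-r_{R-U}-\varepsilon\ge r_R-r_{R-U}+\frac\varepsilon2 .
\]
These inequalities give the inclusion.

Form $A'$ by raising the height of $A$ in direction $i$ by $\varepsilon/2$ over $B$. This is a lower set with $\pi_iA'=\pi_iA$. Over $B$, its points satisfy
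\[
y(T)\le(r_R+\varepsilon/2)+k_{\{i\}}+\varepsilon/2=r_T,
\]
so $A'\subseteq\Delta_T(r_T)$. But $\delta(A')=\delta(A)+\frac\varepsilon2\delta(B)>0$, a contradiction. Hence $u_S$ is not deterministic.

\medskip\noindent\textbf{Step 5: returning to revenue.}
The weight for $S$ is the positive integer $c-|S|$. Add uniform products one at a time by Lemma~\ref{lem:large} with $\eta=1$, lowering the weight by one each time, until it equals one. By Theorem~\ref{thm:main}, the revenue-maximizing mechanism for the enlarged set is unique and solves \eqref{R}. By Lemma~\ref{lem:large}, it has $u_S$ as a section. Sections of deterministic mechanisms are deterministic, so this mechanism is not. Every deterministic mechanism therefore earns strictly less. \qed

\end{document}
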